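# TRIMMED TREES AND EMBEDDED PARTICLE SYSTEMS FOR GENERAL SUPERPROCESSES

Claude

*Autonomous unpublished manuscript*

We show that a superprocess carries an embedded branching particle system with Poisson density $h$ exactly when $h$ is a supersolution of its log-Laplace equation. The branching may be nonlocal and time dependent, and $h$ need only be measurable and finite. The immortal lines of descent are governed by the greatest solution $q$, and they form the embedded system with density $q$ whenever $q$ is finite. We give necessary and sufficient conditions for all mass to descend eventually from finitely many of them. For local branching, $q$ equals the infinitesimal survival probability $p$ whenever $p$ is bounded. Finiteness of $p$ is not enough: a continuous superprocess with Feller motion on a compact space can survive forever without any immortal line.

## 1. Introduction and main results.

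**1.1. Introduction.** A branching particle system $X$ is *embedded* in a superprocess $\mathcal X$, with density $h$, if the two processes are coupled so that

$$P[X_t\in\cdot\,|\,(\mathcal X_s)_{s\le t}]=P[\mathrm{Pois}(h\mathcal X_t)\in\cdot\,|\,\mathcal X_t]\qquad\text{a.s. }\forall t.\tag{1.1}$$

Here $\mathrm{Pois}(\nu)$ is a Poisson point measure with intensity $\nu$. Fleischmann and Swart [12] constructed such couplings for quadratic branching with continuous coefficients, Feller motion on a compact space, and strictly positive supersolutions $h$ in the domain of the generator. Let $\mathcal U$ be the log-Laplace semigroup and $p=\lim_t\mathcal U_t\infty$. Assuming that

$$\sup_x\mathcal U_t\infty(x)<\infty\quad\text{for some }t,\tag{1.2}$$

they showed that all mass eventually descends from the embedded particles. If also $\inf p>0$, they identified the system with density $p$ as the *trimmed tree* of individuals with descendants at all times. Their Section 1.7 leaves aside local versions on noncompact spaces, Hunt motions with measurable coefficients, and the joint transition law.

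Much of this has since been treated under the name of backbone or skeleton decompositions, which go back to [9, 7]; see also [1, 2]. For superdiffusions with general local branching, one may take for $h$ a positive, locally bounded fixed point of $\mathcal U$ [16, 6]; see also [10]. Chen, Ren and Yang [3] treat a class of symmetric Hunt motions, with a bounded positive fixed point and an assumption on excursion measures. Special nonlocal mechanisms are covered by [18, 11], while Palau and Yang [19] point out that for general nonlocal branching even the existence of a skeleton needs justification. Skeletons with deaths are studied in the nonspatial setting in [5, 13].

In this paper we prove the embedding theorem for every superprocess, under a condition on $h$ that is also necessary, and we find the joint transition law (Theorem 1). We describe the immortal lines of descent with no extinction hypothesis (Theorem 2). We replace (1.2) by a necessary and sufficient condition and remove the positivity of $p$ (Theorem 3). For local branching the criterion becomes explicit (Theorem 5).

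Sections 1.2 and 1.3 give the definitions, Sections 1.4 and 1.5 the results, and Section 1.6 a discussion. Section 2 collects tools, and the main proofs are in Section 3.

**1.2. Poissonization of superprocesses.** Time runs through a set $\mathbb T\subset[0,\infty)$ containing the nonnegative integers. The main case is $\mathbb T=[0,\infty)$. *The letters $n$ and $r$ always denote integers.* Let $W_t$, $t\in\mathbb T$, be standard Borel spaces. Functions are measurable and $[0,\infty]$-valued unless stated otherwise, and $0\cdot\infty:=0$.

A *superprocess* is a Markov process such that $\mathcal X_t$ is a finite measure on $W_t$ and

$$E^{s,\nu}[e^{-\langle\mathcal X_t,f\rangle}]=e^{-\langle\nu,\mathcal U_{s,t}f\rangle}\tag{1.3}$$

for all finite $\nu$, where $\mathcal U_{s,t}1$ is bounded and

$$\mathcal U_{s,t}f(x)=\lambda_{s,t}f(x)+\int(1-e^{-\langle\nu,f\rangle})L_{s,t}(x,d\nu).\tag{1.4}$$

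In this Lévy–Khintchine formula, $\lambda_{s,t}$ is a kernel from $W_s$ to $W_t$, and $L_{s,t}$ is a kernel from $W_s$ to the nonzero finite measures on $W_t$. We have $\mathcal U_{s,t}\mathcal U_{t,u}=\mathcal U_{s,u}$. The definition includes all superprocesses with Borel right motion and nonlocal branching constructed in [17, Chapter 2].

Fix $\mathcal X_0=\mu$, and let $(\mathcal F_t)$ be the filtration generated by $\mathcal X$. A set $N\subset W_t$ is *negligible* if $\mathcal X_t(N)=0$ a.s. Equivalently, it is null for the finite measure $E[\mathcal X_t/(1+\langle\mathcal X_t,1\rangle)]$. Relations between functions on $W_t$, including finiteness, are understood up to negligible sets.

A family $h=(h_t)$ is a *supersolution* if $\mathcal U_{s,t}h_t\le h_s$ for all $s<t$. *Subsolutions* and *solutions* are defined with $\ge$ and $=$. The *infinitesimal survival probability* is the decreasing limit

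$$p_t:=\lim_{r\to\infty}\mathcal U_{t,r}\infty .$$

It is a supersolution and dominates every solution. There is always a greatest solution (Lemma 7), which we call $q$. Thus $q\le p$.

For a finite supersolution $h$, choose real-valued versions of the $h_t$ and put

$$U^h_{s,t}g:=\mathcal U_{s,t}(h_tg)/h_s,\qquad 0\le g\le1,$$

with $U^h_{s,t}g:=0$ where $h_s=0$. Let $\mathcal N_t$ be the standard Borel space of point measures on $W_t$ that are finite on each set $\{h_t\le n\}$. Write $g^{\nu}:=\prod_i g(x_i)$ for $\nu=\sum_i\delta_{x_i}$. The *$h$-particle system* is the Markov process with $X_t\in\mathcal N_t$, $X_0=\mathrm{Pois}(h_0\mu)$ and

$$E[(1-g)^{X_t}\,|\,X_s]=(1-U^h_{s,t}g)^{X_s}.\tag{1.5}$$

Its existence is part of Theorem 1. Formula (1.5) says that particles reproduce independently, and we call the $U^h_{s,t}$ their *generating operators*. If $h$ is a solution, every particle has offspring at every later time.

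**1.3. Historical superprocesses.** Suppose that we are given measurable ancestor maps $\pi_{s,t}:W_t\to W_s$, with $\pi_{t,t}$ the identity and $\pi_{s,t}\circ\pi_{t,u}=\pi_{s,u}$. For $A\subset W_s$ write $A^t:=\pi_{s,t}^{-1}(A)$. We call $\mathcal X$ *historical* if, everywhere and for all measurable $A$,

$$\mathcal U_{s,t}(1_{A^t}f)=1_A\,\mathcal U_{s,t}f.\tag{1.6}$$

Then $\lambda_{s,t}(x,\cdot)$ and $L_{s,t}(x,\cdot)$-almost every $\nu$ are carried by $\{x\}^t$. We call $\mathcal X$ *labelled* if each $\mathcal X_t$ is a.s. atomless. As in [12], this is a convention that keeps different ancestors apart, and it is arranged by attaching labels.

Every superprocess has a labelled historical version along the integers, or any finer lattice. Take the spaces $\prod_{k\le n}(W_k\times[0,1])$ and the initial state $\mu\otimes\mathrm{Leb}$. In the one-step kernels from a history $w$, replace each offspring measure $\nu$ by $\delta_w\otimes\nu\otimes\mathrm{Leb}$. The usual continuous-time version is recalled in Section 1.5.

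For $t<r$ put $\mathcal X_{t,r}:=\mathcal X_r\circ\pi_{t,r}^{-1}$. The *surviving* and the *immortal* individuals at time $t$ form the countable sets

$$\begin{aligned}
S_t&:=\{x\in W_t:\mathcal X_{t,r}(\{x\})>0\text{ for infinitely many }r\},\\
I_t&:=\{x\in W_t:\exists\,x_n\in S_n\ (n\ge t)\text{ with }\pi_{t,n}x_n=x,\ \pi_{n,n+1}x_{n+1}=x_n\}.
\end{aligned}$$

Directly from the definitions,

$$I_t\subset S_t,\qquad\pi_{s,t}S_t\subset S_s,\qquad\pi_{s,t}I_t=I_s.\tag{1.7}$$

We identify countable sets with their counting measures.

Mass can also persist without forming atoms, for example when there is no branching at all. To account for this, let $\kappa$ be the greatest solution of the linear equation $\kappa_s=\lambda_{s,t}\kappa_t$ (Lemma 7), and put $K_t:=\{\kappa_t>0\}$. These sets are negligible if $q$ is finite, and also if $\lambda_{s,t}=0$ for all $s<t$.

**1.4. Main results.** The first theorem applies to historical and nonhistorical processes alike.

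**THEOREM 1 (Embedded particle systems).** *Let $\mathcal X$ be a superprocess and $h$ a finite supersolution. Then the $h$-particle system $X$ exists and can be coupled to $\mathcal X$ so that (1.1) holds with density $h_t$. Moreover, the pair is Markov. If $(\mathcal G_t)$ is its filtration, then for $s<t$, bounded $f$ and $0\le g\le1$,*

$$E[e^{-\langle\mathcal X_t,f\rangle}(1-g)^{X_t}|\mathcal G_s]=e^{-\langle\mathcal X_s,\mathcal U^*_{s,t}f\rangle}\Big(1-\frac{\mathcal U_{s,t}(f+h_tg)-\mathcal U^*_{s,t}f}{h_s}\Big)^{X_s}.\tag{1.8}$$

*The function $\mathcal U^*_{s,t}f$ is defined in (3.4) and satisfies*

$$0\le\mathcal U^*_{s,t}f\le\mathcal U_{s,t}(h_t+f)-\mathcal U_{s,t}h_t,\tag{1.9}$$

*with equality on the right if $h$ is a solution.*

*Conversely, let the $h_t\ge0$ be real valued. Suppose that some branching particle system, started at any time $s$ in any $\mathrm{Pois}(h_s\nu)$, has at each time $t>s$ the law of $\mathrm{Pois}(h_t\mathcal X_t)$ under $P^{s,\nu}$. Then $\mathcal U_{s,t}h_t\le h_s$ everywhere, and the generating operators of the system equal $U^h_{s,t}$ on $\{h_s>0\}$.*

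**THEOREM 2 (Trimmed trees).** *Let $\mathcal X$ be a labelled historical superprocess.*

(a) *For every $t$ and measurable $A\subset W_t$,*

$$P[I_t\cap A=\varnothing\text{ and }\mathcal X_n(A^n\cap K_n)=0\ \forall n\ge t\,|\,\mathcal F_t]=e^{-\langle\mathcal X_t,1_Aq_t\rangle}.\tag{1.10}$$

(b) *A greatest finite solution exists if and only if $q$ is finite. In that case $I$ is the $q$-particle system and satisfies (1.1). Moreover, for every solution $h$ the system of Theorem 1 then satisfies $X_t\subset I_t$ a.s., with equality if $h=q$.*

(c) *If $p$ is finite, then $S$ is the $p$-particle system and satisfies (1.1).*

**THEOREM 3 (Eventual descent).** *For a labelled historical superprocess, the following are equivalent.*

(i) *For each $t$, a.s., $\mathcal X_{t,r}$ is carried by a finite set for some $r$.*

(ii) *For each $t$, a.s., $\langle\mathcal X_t,\mathcal U_{t,r}\infty\rangle<\infty$ for some $r$.*

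(iii) *$\langle\mu,\mathcal U_{0,r}\infty\rangle<\infty$ for some $r$, and for each $t$ one has $\mathcal U_{0,t}p_t=p_0$ and $\langle\mathcal X_t,p_t\rangle<\infty$ a.s.*

(iv) *Almost surely, for all $t$, the set $I_t$ is finite and, for all large $r$, $\mathcal X_{t,r}$ is purely atomic with set of atoms $I_t$.*

*Assume that these conditions hold. Then $p=q$ is finite and $S=I$ is the $p$-particle system. For a finite supersolution $h$, the $h$-particle system can be embedded so that*

$$\mathcal X_{t,r}\text{ is carried by }X_t\text{ for all large }r,\qquad\text{a.s. }\forall t,\tag{1.11}$$

*if and only if $h\ge p$. In that case the coupling of Theorem 1 has this property. Finally, $h\ge p$ holds as soon as $h\ge\varepsilon p$ for some constant $\varepsilon>0$.*

Eventual descent from any system with finitely many particles implies (i), so these conditions cannot be weakened.

**1.5. Local branching and compensated $h$-transforms.** Let $\xi$ be a Hunt process in a Polish space $E$, with laws $\Pi^x$ and Borel semigroup $(P_t)$. Let

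$$\psi(x,z)=-\beta(x)z+\alpha(x)z^2+\int_0^\infty(e^{-zy}-1+zy)\rho(x,dy),$$

where $\alpha\ge0$, the real function $\beta$ and $\int(y\wedge y^2)\rho(\cdot,dy)$ are bounded and measurable. Put $\varphi(x,z):=\psi(x,z)/z$ and $\varphi(x,0):=-\beta(x)$. This function is continuous and nondecreasing in $z$, and it is bounded when $z$ is bounded. The log-Laplace semigroup of the $(\xi,\psi)$-superprocess solves, for bounded $f$,

$$\mathcal U_tf=P_tf-\int_0^tP_s\psi(\cdot,\mathcal U_{t-s}f)\,ds.\tag{1.12}$$

Attach to $\xi$ an independent Brownian motion on the circle, started uniformly. The superprocess over the path process of this pair [4, 17] is historical, with $\mathbb T=[0,\infty)$ and with restriction of paths as ancestor maps. It is labelled by Lemma 10. We regard a function on $E$ as a function of the current position of a path. In this way $p_t$ is given by $p:=\lim_r\mathcal U_r\infty$.

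For bounded $h$, the supersolution property and the particle system have the following description.

**PROPOSITION 4 (Compensated $h$-transform).** *Let $h\ge0$ be bounded and measurable on $E$, and put*

$$P^h_tf(x):=\Pi^x\Big[f(\xi_t)\exp\Big(-\int_0^t\varphi(\xi_s,h(\xi_s))ds\Big)\Big].$$

*Then $\mathcal U_th\le h$ on $E$ for all $t$ if and only if $P_t^hh\le h$ on $E$ for all $t$. In that case $Q_tg:=P^h_t(hg)/h$ is a sub-Markov semigroup on $\{h>0\}$, and $u_t:=U^h_{0,t}g$ solves*

$$u_t=Q_tg+\int_0^tQ_s\Big[\sum_{k\ge2}b_k\big(1-u_{t-s}-(1-u_{t-s})^k\big)\Big]ds,\tag{1.13}$$

*where $b_k:=\alpha h1_{\{k=2\}}+\frac{h^{k-1}}{k!}\int y^ke^{-hy}\rho(\cdot,dy)$.*

In words, particles move and die according to $Q$, and split into $k$ particles at rate $b_k$.

**THEOREM 5 (Trimmed trees without uniform extinction).** *For the $(\xi,\psi)$-superprocess, assume that*

$$\int\mu(dx)\,\Pi^x\Big[\sup_{s\le T}p(\xi_s)\Big]<\infty\qquad\forall T.\tag{1.14}$$

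*Then $\mathcal U_Tp=p$ $\mu$-a.e. for each $T$, and the conditions of Theorem 3 hold if and only if $\langle\mu,\mathcal U_r\infty\rangle<\infty$ for some $r$. If (1.14) holds for all Dirac measures, in particular if $p$ is bounded, then $p=q$ and $S_t=I_t$ a.s. for every initial state.*

Boundedness of $p$ is strictly weaker than (1.2), by [12, Example 34]. It cannot be relaxed to finiteness.

**EXAMPLE 6 (Survival without an immortal line).** *There is a Feller process on a compact metric space $E$ and a continuous $\alpha\ge0$ such that, for $\psi(x,z)=\alpha(x)z^2$, the function $p$ is finite everywhere, $p(x_0)\ge1/16$ for some $x_0$, and $\mathcal U_1p\equiv0$.*

Here $q=0$. Started in $\delta_{x_0}$, the process has with positive probability an initial ancestor with descendants at all times, although no individual at time one has this property.

**1.6. Methods and discussion.** Theorems 6, 8 and 9 of [12] are special cases of the results above. If $\xi$ is Feller with generator $G$ and $Gh+\beta h-\alpha h^2=-\gamma h$ as in that paper, then $Q$ is their compensated $h$-transform, killed at rate $\gamma$. Condition (1.2) implies Theorem 3(ii), and compactness gives $h\ge\varepsilon p$. Labels are removed by projection. Monotonicity of supports [12, (3.43)] passes from integer to real $r$. For the cadlag particle system, the inclusions $I_n\subset X_n$ give $I_t\subset X_t$ for all $t$ simultaneously.

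For fixed points in the classes cited earlier, formula (1.8) is the semigroup form of the backbone decomposition, and the rates $b_k$ are those of [16]. The infinitesimal form of (1.8) for continuous-state branching processes is in [13]. The underlying Poisson intertwining, in the sense of [20], is also used in [15]. Labels and the use of void probabilities are taken from [12], and clusters from [4].

Our construction uses no generator. We build the coupling on finite sets of times directly from (1.4). The two marginal laws do not depend on the set, which lets us pass to the limit without continuity assumptions. For Theorem 2 we approximate $q$ from below by finite, path-dependent solutions.

The identity $\mathcal U_tp=p$ is often obtained by conditioning the extinction event on $\mathcal F_t$. That step exchanges a decreasing limit with an integral. Example 6 shows that the exchange can fail, and Theorem 5 gives a condition under which the identity is nevertheless true. The example lies outside the diffusion setting of [16, 10].

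We assume throughout that the total mass stays finite. In the generality of Theorem 1 we claim no path regularity, and we do not reproduce the description of immigration by excursion measures that [16, 6, 3] give for their classes.

## 2. Prerequisites on superprocesses.

**2.1. Standard tools.** We use the following known facts.

(T1) If $\omega(A,B)\ge0$ is a finite measure in each argument, on two standard Borel spaces, then $\omega(A,B)$ is the mass of $A\times B$ under a measure on the product [8, Appendix 8].

(T2) Consider a random simple point measure on a standard Borel space that is finite on each of a fixed increasing sequence of sets covering the space. Its law is determined by its void probabilities on any countable algebra of measurable sets that contains these sets and separates points [14, Chapter 2].

(T3) If $Z_j\to Z$ a.s. and boundedly, and $\mathcal H_j\uparrow\mathcal H$, then $E[Z_j|\mathcal H_j]\to E[Z|\mathcal H]$ a.s. (Hunt's lemma).

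We also use a simple comparison. If $\langle\mathcal X_t,1_Af\rangle\le\langle\mathcal X_t,1_Af'\rangle$ a.s. for every $A$, then $f\le f'$. To see this, take $A=\{f'<f,\ f'\le n\}$.

**2.2. Solutions of the log-Laplace equation.** If $N\subset W_t$ is negligible, then $\mathcal U_{s,t}1_N$ vanishes outside a negligible set, by (1.3). Hence the kernels in (1.4) respect our convention on negligible sets.

**LEMMA 7 (Greatest solutions).** *There is a greatest solution $q$, and it dominates every subsolution. Moreover, $\lambda_{s,t}\lambda_{t,u}=\lambda_{s,u}$, the equation $\kappa_s=\lambda_{s,t}\kappa_t$ has a greatest solution, and $q_t=\infty$ on $K_t$.*

PROOF. Let $q_t$ be the essential supremum of $h_t$ over all subsolutions $h$. By monotonicity of $\mathcal U$, $q$ is a subsolution. Hence $\mathcal U_{t,n}q_n$ increases with $n$ to some $\bar q_t\ge q_t$. By monotone convergence $\bar q$ is a solution, so $\bar q=q$.

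For bounded $f$, (1.4) gives $c^{-1}\mathcal U_{t,u}(cf)\downarrow\lambda_{t,u}f$ as $c\uparrow\infty$. For $c\ge1$ these functions are bounded by a constant $C$. Therefore

$$0\le c^{-1}\mathcal U_{s,u}(cf)-\lambda_{s,t}\big(c^{-1}\mathcal U_{t,u}(cf)\big)\le c^{-1}\int(1-e^{-cC\langle\nu,1\rangle})L_{s,t}(\cdot,d\nu)\to0.$$

This proves $\lambda_{s,u}=\lambda_{s,t}\lambda_{t,u}$, and the first paragraph applied to $\lambda$ gives $\kappa$. Every multiple of $\kappa$ is a subsolution for $\mathcal U$, which gives the last claim. □

**LEMMA 8 (Approximation by finite solutions).** *Let $\mathcal X$ be historical, and put $q_t^{(c)}:=(1-1/c)(q_t\wedge c)$ for $c\ge1$. For all $s$ and $c$ there is a finite solution $h$ with $h_s=q_s^{(c)}$.*

PROOF. Call a function on $W_s$ *admissible* if it is finite, vanishes on $\{q_s=0\}$ and is strictly smaller than $q_s$ elsewhere. The function $q_s^{(c)}$ is admissible.

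Let $h_s$ be admissible and $t>s$. For almost every $x$, the map $a\mapsto\mathcal U_{s,t}q_t^{(a)}(x)$ is continuous on $[1,\infty)$ and increases from $0$ to the limit $q_s(x)$. Let $a(x)$ be the first point at which it equals $h_s(x)$. This defines a measurable function, and we put

$$h_t(y):=q_t^{(a(\pi_{s,t}y))}(y).$$

Then $h_t$ is admissible and bounded on each set $\{x\}^t$. By (1.6), $\mathcal U_{s,t}h_t=h_s$.

Starting from $q_s^{(c)}$, repeat this step along the integers larger than $s$. At any other time $u$, put $h_u:=\mathcal U_{u,t}h_t$, where $t$ is the next time at which $h$ has been defined. Since $h_t$ is bounded on the descendants of each point of $W_u$, the function $h_u$ is finite. The resulting family is a solution. □

**2.3. Historical processes.** In this subsection $\mathcal X$ is labelled and historical. We record three consequences of (1.3), (1.4) and (1.6).

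*Branching.* Given $\mathcal F_s$, the descendants $(1_{A_i^t}\mathcal X_t)_{t\ge s}$ of countably many disjoint sets $A_i\subset W_s$ are independent superprocesses started in $1_{A_i}\mathcal X_s$. Indeed, their joint Laplace functionals factorize by (1.6). By the Markov property the $A_i$ may depend on $\mathcal X_s$.

*Absorption.* In particular, a set that has no mass at one integer time a.s. has no descendants at later ones. Thus, a.s., a point of $S_t$ that is an atom of $\mathcal X_{t,r}$ is an atom of $\mathcal X_{t,r'}$ for all integers $r'\ge r$.

*Clusters.* Given $\mathcal F_t$, the measure $\mathcal X_r$ is distributed as $\mathcal X_t\lambda_{t,r}+\sum_i\nu_i$, where the pairs $(x_i,\nu_i)$ form a Poisson process with intensity $\mathcal X_t(dx)L_{t,r}(x,d\nu)$. Since $\mathcal X_t$ is atomless, the $x_i$ are distinct and are exactly the atoms of $\mathcal X_{t,r}$. The measure $\nu_i$ is the restriction of $\mathcal X_r$ to $\{x_i\}^r$, and the atomless part of $\mathcal X_{t,r}$ is $(\lambda_{t,r}1)\mathcal X_t$. Consequently, for each $A$, a.s.,

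$$1_A\mathcal X_{t,r}\text{ is carried by a finite set}\iff\langle\mathcal X_t,1_A\mathcal U_{t,r}\infty\rangle<\infty.\tag{2.1}$$

Atoms can be enumerated measurably, and the existence of an immortal line through a given atom is an analytic condition on $(\mathcal X_n)$. Hence $S_t(A)$ and $I_t(A)$ are random variables on the completed probability space.

**LEMMA 9 (Identification by void probabilities).** *Let $R$ be $S$ or $I$, and let $h$ be a finite supersolution such that*

$$P[R_t\cap A=\varnothing\,|\,\mathcal F_t]=e^{-\langle\mathcal X_t,1_Ah_t\rangle}\qquad\forall t,A.\tag{2.2}$$

*Then $R$ is the $h$-particle system and satisfies (1.1).*

PROOF. Take refining finite partitions of $\{h_t\le n\}$ that separate points. By (2.2), the conditional mean number of cells hit by $R_t$ is at most $n\langle\mathcal X_t,1\rangle$. Hence $R_t\in\mathcal N_t$ a.s., and (T2) gives (1.1).

For $t_1<\dots<t_k$ and $A_i\subset W_{t_i}$, put

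$$f_k:=1_{A_k}h_{t_k},\qquad f_i:=1_{A_i}h_{t_i}+(1-1_{A_i})\mathcal U_{t_i,t_{i+1}}f_{i+1}.$$

We claim that

$$P[R_{t_i}\cap A_i=\varnothing\ \forall i\,|\,\mathcal F_{t_1}]=e^{-\langle\mathcal X_{t_1},f_1\rangle}.\tag{2.3}$$

By (1.7), the event is unchanged if $A_i$ is replaced by $A_i\setminus A_1^{t_i}$ for $i\ge2$. The condition for $i=1$ concerns only descendants of $A_1$, and the others now concern only descendants of its complement. The two parts are therefore conditionally independent. The first has probability given by (2.2). By induction on $k$, (1.3) and (1.6), the second has probability $\exp(-\langle\mathcal X_{t_1},(1-1_{A_1})\mathcal U_{t_1,t_2}f_2\rangle)$. This proves (2.3).

For the $h$-particle system $X$, iterating (1.5) gives

$$P[X_{t_i}(A_i)=0\ \forall i]=E[(1-f_1/h_{t_1})^{X_{t_1}}]=E[e^{-\langle\mathcal X_{t_1},f_1\rangle}].$$

Here we use Theorem 1, whose proof does not depend on this lemma. Each $X_t$ is a.s. simple by (1.1). Now apply (T2) on the disjoint union of the $W_{t_i}$. □

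**2.4. Labels and compensated $h$-transforms.**

**LEMMA 10 (Labels).** *The historical process of Section 1.5 is labelled.*

PROOF. The initial state $\mu':=\mu\otimes\mathrm{Leb}$ is atomless. Let $t>0$, and divide the circle into $n$ equal arcs. Let $f_i$ be the indicator that the current label lies in the $i$th arc, and put $Z_i:=\langle\mathcal X_t,f_i\rangle$. The mean semigroup $\mathcal V$ satisfies

$$0\le\mathcal V_tf-\mathcal U_tf=\int_0^t\mathcal V_{t-s}\big[(\mathcal U_sf)\big(\varphi(\cdot,\mathcal U_sf)+\beta\big)\big]ds.$$

For $s>0$ we have $\varepsilon_n(s):=\max_i\|\mathcal V_sf_i\|_\infty\to0$, boundedly on $(0,t]$. Using $e^{-a}-1+a\le a^2/2$, we get

$$\sum_iE[e^{-Z_i}-1+Z_i]\le\tfrac12\sum_i\langle\mu',\mathcal V_tf_i\rangle^2+\int_0^t\big\langle\mu',\mathcal V_{t-s}\big[(\mathcal V_s1)\big(\varphi(\cdot,\varepsilon_n(s))+\beta\big)\big]\big\rangle ds.$$

The right side tends to zero by dominated convergence. An atom of mass $z$ would force $\sum_i(e^{-Z_i}-1+Z_i)\ge e^{-z}-1+z$ for all $n$. By Fatou's lemma there is a.s. none. □

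PROOF OF PROPOSITION 4. Put $\Gamma(x,z):=z(\varphi(x,h(x))-\varphi(x,z))$. By the Feynman–Kac formula, for any $c\ge0$, equation (1.12) for $v_t:=\mathcal U_tf$ can be written as

$$v_t=e^{-ct}P_t^hf+\int_0^te^{-cs}P_s^h[cv_{t-s}+\Gamma(\cdot,v_{t-s})]\,ds.\tag{2.4}$$

Take $f=h$. If $v\le h$, then $\Gamma(\cdot,v)\ge0$, and the choice $c=0$ gives $P_t^hh\le h$.

Conversely, suppose that $P_t^hh\le h$ for all $t$. Since $\Gamma(\cdot,h)=0$, the right side of (2.4) with $v$ replaced by $h$ is at most $h$. On a bounded time interval, choose $c$ so that $z\mapsto cz+\Gamma(x,z)$ is nondecreasing on an interval containing the values of $v$ and $h$. This map is also Lipschitz there, uniformly in $x$. Subtracting and applying Gronwall's lemma gives $(v-h)^+=0$.

Finally, take $f=hg$ and $c=0$, and divide by $h$. Summing the exponential series gives $\Gamma(\cdot,hu)/h=\sum_{k\ge2}b_k(1-u-(1-u)^k)$, which yields (1.13). □

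## 3. Proof of the main results.

**3.1. Embedded particle systems.**

PROOF OF THEOREM 1. *Step 1: one transition.* For $s<t$ and bounded $f$, define

$$D_{s,t}f:=\lambda_{s,t}f+\int(1-e^{-\langle\nu,f\rangle})e^{-\langle\nu,h_t\rangle}L_{s,t}(\cdot,d\nu)=\mathcal U_{s,t}(h_t+f)-\mathcal U_{s,t}h_t.\tag{3.1}$$

This operator is monotone, and $D_{s,t}f\le\mathcal U_{s,t}f$. We drop the indices $s,t$ on operators and kernels for the moment.

Given $(\mathcal X_s,X_s)$, let $(\mathcal X_t,X_t)$ be a sum of independent contributions. The measure $\mathcal X_s$ contributes no particles. It contributes the mass $\mathcal X_s\lambda$, together with the clusters of a Poisson process with intensity $\int\mathcal X_s(dx)e^{-\langle\nu,h_t\rangle}L(x,d\nu)$. Each particle $x$ of $X_s$ contributes a pair (mass, particles) with law

$$\begin{aligned}
\frac1{h_s(x)}\Big\{&(h_s-\mathcal Uh_t)(x)\,\delta_{(0,0)}+\int\lambda(x,dy)h_t(y)\,\delta_{(0,\delta_y)}\\
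&+\int L(x,d\nu)\,P\big[(\nu,\mathrm{Pois}(h_t\nu))\in\cdot\,,\ \mathrm{Pois}(h_t\nu)\ne0\big]\Big\}.
\end{aligned}\tag{3.2}$$

By (1.4) and the supersolution property, this is a probability measure for almost every $x$ with $h_s(x)>0$. Integrating $e^{-\langle\text{mass},f\rangle}(1-g)^{\text{particles}}$ against the braces gives

$$h_s-\mathcal Uh_t+\lambda(h_t(1-g))+\int e^{-\langle\nu,f\rangle}\big(e^{-\langle\nu,h_tg\rangle}-e^{-\langle\nu,h_t\rangle}\big)L(\cdot,d\nu).$$

This equals $h_s+Df-\mathcal U(f+h_tg)$. Hence

$$\begin{gathered}
E[e^{-\langle\mathcal X_t,f\rangle}(1-g)^{X_t}|\mathcal X_s,X_s]=e^{-\langle\mathcal X_s,Df\rangle}(1-B)^{X_s},\\
\text{where }0\le B\le1\text{ and }Df+h_sB=\mathcal U(f+h_tg).
\end{gathered}\tag{3.3}$$

The last identity also holds where $h_s=0$, since $\mathcal Uh_t=0$ there.

*Step 2: finitely many times.* Let $F\subset\mathbb T$ be finite with $0\in F$. Start from $(\mu,\mathrm{Pois}(h_0\mu))$ and apply Step 1 between consecutive times of $F$. Call the resulting law $P_F$.

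Suppose that, given the values of $\mathcal X$ up to time $s\in F$, the measure $X_s$ is $\mathrm{Pois}(h_s\mathcal X_s)$. Then its particles a.s. avoid $\{h_s=0\}$ and any given negligible set, so the next step is well defined. Averaging (3.3) over $X_s$ gives $\exp(-\langle\mathcal X_s,\mathcal U(f+h_tg)\rangle)$. This is the joint Laplace functional of $(\mathcal X_t,\mathrm{Pois}(h_t\mathcal X_t))$ under $P^{s,\mathcal X_s}$. In particular, $\mathcal X_t$ is finite and $X_t\in\mathcal N_t$ a.s.

By induction, under $P_F$ the first component is the superprocess observed on $F$, and (1.1) holds along $F$. Taking $f=0$ in (3.3) shows that the second component is Markov and satisfies (1.5). Since $U^h_{s,t}U^h_{t,u}=U^h_{s,u}$, its laws for different $F$ are consistent.

*Step 3: refinement.* For $s<t<u$, (1.4) and (3.1) give

$$\begin{aligned}
D_{s,u}f&=\mathcal U_{s,t}(\mathcal U_{t,u}h_u+D_{t,u}f)-\mathcal U_{s,t}(\mathcal U_{t,u}h_u)\\
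&=\lambda_{s,t}D_{t,u}f+\int(1-e^{-\langle\nu,D_{t,u}f\rangle})e^{-\langle\nu,\mathcal U_{t,u}h_u\rangle}L_{s,t}(\cdot,d\nu)\ \ge\ D_{s,t}D_{t,u}f.
\end{aligned}$$

Equality holds if $h$ is a solution. For $s<t$ in $F$, let $D^F_{s,t}$ be the composition of the operators (3.1) along $F\cap[s,t]$. Then $D^F_{s,t}f$ decreases as $F$ grows. Define

$$\mathcal U^*_{s,t}f:=\operatorname*{ess\,inf}_FD^F_{s,t}f.\tag{3.4}$$

This function satisfies (1.9). Iterating (3.3) shows that (1.8) holds under $P_F$, with $D^F_{s,t}f$ in place of $\mathcal U^*_{s,t}f$.

*Step 4: the limit.* Fix an ultrafilter on the finite sets $F$ that contains $\{F:F\supset G\}$ for every finite $G$. For measurable sets $A,A'$, put

$$\omega_G(A,A'):=\lim_FP_F\big[(\mathcal X_t)_{t\in G}\in A,\ (X_t)_{t\in G}\in A'\big].$$

This is finitely additive in each argument. It is bounded by each of the two marginal probabilities, and these do not depend on $F$. It is therefore countably additive in each argument, and (T1) extends it to a probability measure. The measures $\omega_G$ are consistent, so Kolmogorov's theorem gives a process $(\mathcal X,X)$ with the required marginal laws.

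By uniform approximation with simple functions, $E_F[\Phi\Psi]\to E[\Phi\Psi]$ whenever $\Phi$ and $\Psi$ are bounded measurable functions of finitely many coordinates of $\mathcal X$ and of $X$, respectively. Property (1.1) is equivalent to the identities

$$E[\Phi\,(1-g)^{X_t}]=E[\Phi\,e^{-\langle\mathcal X_t,h_tg\rangle}],$$

with $\Phi$ depending on times up to $t$. It therefore passes to the limit.

To prove (1.8), multiply its version under $P_F$ by $\Phi\Psi$, both depending on times up to $s$, and take expectations. The left side converges as just explained. On the right, choose increasing sets $F_k$ with $D^{F_k}_{s,t}f\downarrow\mathcal U^*_{s,t}f$. Along this sequence the exponential factor converges by dominated convergence, and the product over $X_s$ converges by monotone convergence. For $F\supset F_k$, each factor lies between its value for $F_k$ and its limit. Thus each factor converges in $L^1$ of its own marginal law, which does not depend on $F$. We may therefore replace both factors by their limits and then pass to the limit in $P_F$. This proves (1.8), and with it the Markov property.

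*Step 5: the converse.* Let $U_{s,t}$ be the generating operators of the given system. Taking $\nu=\delta_x$ and comparing generating functionals gives

$$h_s(x)U_{s,t}g(x)=\mathcal U_{s,t}(h_tg)(x).$$

Both claims follow, since $U_{s,t}1\le1$. □

**3.2. Surviving lines of descent.**

PROOF OF THEOREM 2. *Step 1: the void probabilities of $I$ come from a solution.* Put $J_r(\nu):=P^{r,\nu}[I_r\ne\varnothing]$, which is universally measurable. For $r>t$, let $a^r_t$ be a measurable version of $\int L_{t,r}(\cdot,d\nu)J_r(\nu)$. Given $\mathcal F_r$, the atoms $x_i$ of $\mathcal X_{t,r}$ belong to $I_t$ independently, with probabilities $J_r(\nu_i)$. By the cluster representation,

$$P[\text{no atom of }\mathcal X_{t,r}\text{ lies in }I_t\cap A\,|\,\mathcal F_t]=e^{-\langle\mathcal X_t,1_Aa^r_t\rangle}.$$

By absorption, these events decrease a.s. to $\{I_t\cap A=\varnothing\}$ as $r\uparrow\infty$. Thus $a_t^r$ increases to some $a_t$, and

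$$P[I_t\cap A=\varnothing\,|\,\mathcal F_t]=e^{-\langle\mathcal X_t,1_Aa_t\rangle}.\tag{3.5}$$

For $A\subset W_s$, (1.7) shows that $I_s\cap A=\varnothing$ if and only if $I_t\cap A^t=\varnothing$. Conditioning on $\mathcal F_s$ and using (1.3) and (1.6), we get $a_s=\mathcal U_{s,t}a_t$. Hence $a\le q$.

*Step 2: the lower bound in (1.10).* Let $\Omega_A$ denote the event in (1.10). The process $M_n:=\exp(-\langle\mathcal X_n,1_{A^n}q_n\rangle)$, $n\ge t$, is a bounded martingale. By Step 1, $M_n\le P[I_t\cap A=\varnothing|\mathcal F_n]$. Its limit $M_\infty$ therefore vanishes on $\{I_t\cap A\ne\varnothing\}$.

If $\mathcal X_n(A^n\cap K_n)>0$, then $M_n=0$ by Lemma 7, and again $M_\infty=0$. Consequently

$$P[\Omega_A|\mathcal F_t]\ge E[M_\infty|\mathcal F_t]=e^{-\langle\mathcal X_t,1_Aq_t\rangle}.$$

*Step 3: the upper bound.* Let $h$ be a finite solution, and couple $X$ to $\mathcal X$ as in Theorem 1. Now $\mathcal U^*_{s,t}=D_{s,t}$, so the transition law of the pair between any two times is the one constructed around (3.2), and the death term there is absent. Every particle $x$ at time $s$ thus has offspring in $\{x\}^r$ at each time $r>s$.

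The functions $\lambda_{s,r}h_r\le h_s$ decrease in $r$ to a limit $k_s$. By dominated convergence $k_s=\lambda_{s,t}k_t$, so $k_s=0$ outside $K_s$. By (3.2), for $x\in X_s$,

$$P[\mathcal X_{s,r}(\{x\})=0\,|\,\mathcal G_s]\le\frac{\lambda_{s,r}h_r(x)}{h_s(x)}\longrightarrow\frac{k_s(x)}{h_s(x)}.$$

It follows that $X_s\setminus K_s\subset S_s$ a.s.

Suppose now that $x\in X_t\cap A$ and that $\mathcal X_n(A^n\cap K_n)=0$ for all $n\ge t$. Choose successive descendants $x_n\in X_n$ of $x$. By (1.1), a.s. on this event $X_n$ has no point in $A^n\cap K_n$. So $x_n\in S_n$ for all $n\ge t$, which means that $x\in I_t$. We conclude that

$$P[\Omega_A|\mathcal F_t]\le P[X_t(A)=0|\mathcal F_t]=e^{-\langle\mathcal X_t,1_Ah_t\rangle}.$$

By Lemma 8 we may take $h_t=q_t^{(c)}$ and let $c\uparrow\infty$. This proves (a).

*Step 4: parts (b) and (c).* The first assertion of (b) follows from Lemma 8. If $q$ is finite, the sets $K_n$ are negligible, so (a) and Lemma 9 identify $I$. Step 3 gives $X_t\subset I_t$. For $h=q$, both sets have the same law and are finite on each $\{q_t\le n\}$, so they are equal.

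Let $p$ be finite. The sets $A_n:=A\cap\{\mathcal U_{t,n}\infty\le n\}$ increase to $A$, up to a negligible set. By (2.1) and absorption, $S_t\cap A_n=\varnothing$ if and only if $\mathcal X_{t,r}(A_n)=0$ for all large $r$. Given $\mathcal F_t$, this has probability

$$\lim_re^{-\langle\mathcal X_t,1_{A_n}\mathcal U_{t,r}\infty\rangle}=e^{-\langle\mathcal X_t,1_{A_n}p_t\rangle}.$$

Let $n\uparrow\infty$ and apply Lemma 9. □

**3.3. Eventual descent.**

PROOF OF THEOREM 3. Formula (2.1) gives (i)⇔(ii), and (iv)⇒(i) is clear.

Assume (i). By absorption, a.s. for every $n$, the measures $\mathcal X_{n,r}$ are eventually purely atomic, with finite sets of atoms that decrease in $r$. These sets stabilize at $S_n$. For any $t\le n$, the measure $\mathcal X_{t,r}$ is the image of $\mathcal X_{n,r}$ under $\pi_{t,n}$. It is therefore eventually purely atomic with set of atoms $\pi_{t,n}S_n$. Hence $S_t=\pi_{t,n}S_n$ for all $t\le n$. In particular every point of $S_n$ has a child in $S_{n+1}$, so $S=I$ and (iv) holds.

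Moreover, (ii) gives $\langle\mathcal X_t,p_t\rangle<\infty$ a.s., so $p$ and $q$ are finite. Since $S=I$, parts (b) and (c) of Theorem 2 give $p=q$. This proves (iii).

Assume (iii). Let $\mathcal E:=\{\mathcal X_r=0\text{ for some }r\}$, and let $C_t$ be the event in (ii). Then

$$P[\mathcal E|\mathcal F_t]=\lim_re^{-\langle\mathcal X_t,\mathcal U_{t,r}\infty\rangle}=1_{C_t}e^{-\langle\mathcal X_t,p_t\rangle}.$$

Using this at times $0$ and $t$, and then $\mathcal U_{0,t}p_t=p_0$, we get

$$E[1_{C_t}e^{-\langle\mathcal X_t,p_t\rangle}]=e^{-\langle\mu,p_0\rangle}=E[e^{-\langle\mathcal X_t,p_t\rangle}].$$

The last integrand is a.s. positive, so $P[C_t]=1$. This proves (ii).

Now assume (i)–(iv), and let $h$ be a finite supersolution. If an embedding satisfies (1.11), then $I_t\subset X_t$ a.s. Comparing conditional void probabilities gives $h\ge p$.

Conversely, let $h\ge p$ and use the coupling of Theorem 1. Then $\mathcal U_{t,r}h_r\ge\mathcal U_{t,r}p_r=p_t$. For $f=c1_{A^r}$, (1.6) and (1.9) give

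$$\mathcal U^*_{t,r}f\le1_A(\mathcal U_{t,r}\infty-p_t).$$

In (1.8) with $g=0$, particles outside $A$ contribute a factor one. Letting $c\uparrow\infty$, we find on $\{X_t(A)=0\}$ that

$$P[\mathcal X_{t,r}(A)=0\,|\,\mathcal G_t]\ge e^{-\langle\mathcal X_t,\mathcal U_{t,r}\infty-p_t\rangle}.$$

The right side tends to one by (ii) and dominated convergence. By absorption, $X_t(A)=0$ a.s. implies $I_t\cap A=\varnothing$. Apply this to all $A$ in a countable algebra that separates points and contains the sets $\{h_t\le n\}$. Since $X_t$ is finite on these sets, we obtain $I_t\subset X_t$ a.s. Now (iv) gives (1.11).

Finally, let $h\ge\varepsilon p$. The martingale $M_n=\exp(-\langle\mathcal X_n,1_{A^n}p_n\rangle)$ equals $P[I_t\cap A=\varnothing|\mathcal F_n]$, so its limit is $0$ or $1$. Since $h$ is a supersolution,

$$e^{-\langle\mathcal X_t,1_Ah_t\rangle}\le E[e^{-\langle\mathcal X_n,1_{A^n}h_n\rangle}|\mathcal F_t]\le E[M_n^\varepsilon|\mathcal F_t]\longrightarrow e^{-\langle\mathcal X_t,1_Ap_t\rangle}.$$

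Thus $h\ge p$. □

**3.4. The infinitesimal survival probability.**

PROOF OF THEOREM 5. Fix $T$, put $p^*:=\sup_{s\le T}p(\xi_s)$, and fix $x$ with $\Pi^x[p^*]<\infty$. We show that $\mathcal U_Tp(x)=p(x)$. Let $(\mathcal H_s)$ be the usual augmented filtration of $\xi$.

For bounded $f$, put $Y_s:=\mathcal U_{T-s}f(\xi_s)$. By (1.12) and the strong Markov property, the optional process $Y_s-\int_0^s\psi(\xi_u,Y_u)du$ equals, at every stopping time in $[0,T]$, the conditional expectation of its terminal value. It is therefore a cadlag martingale. Integration by parts shows that

$$Y_s\exp\Big(-\int_0^s\varphi(\xi_u,Y_u)du\Big),\qquad0\le s\le T,\tag{3.6}$$

is a bounded cadlag martingale.

Let $Y^{r,n}$ correspond to $f=(\mathcal U_r\infty)\wedge n$. As first $n\uparrow\infty$ and then $r\uparrow\infty$,

$$Y_s^{r,n}\uparrow Y^r_s:=\mathcal U_{r+T-s}\infty(\xi_s),\qquad Y_s^r\downarrow p(\xi_s).$$

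Fix a level $\theta>0$, and choose $c\ge0$ with $\varphi(\cdot,\theta)\le c$. Put

$$\sigma_{r,n}:=T\wedge\inf\{s:Y^{r,n}_s>\theta\},\qquad\sigma_r:=T\wedge\inf\{s:Y^r_s>\theta\}.$$

Then $\sigma_{r,n}\downarrow\sigma_r$ as $n\uparrow\infty$, and $\sigma_r$ increases to a limit $\sigma$. Let $H:=\{\sigma_r<T\ \forall r\}$.

*Step 1: $p^*\ge\theta$ a.s. on $H$.* For $j\le r$, optional stopping in (3.6) gives

$$Y^{r,n}_{\sigma_j}\ge\theta\,\Pi^x\big[e^{-c(\sigma_{r,n}-\sigma_j)}1_{\{\sigma_{r,n}<T\}}\,\big|\,\mathcal H_{\sigma_j}\big].$$

Letting $n\to\infty$ and then $r\to\infty$, we obtain

$$p(\xi_{\sigma_j})\ge\theta\,\Pi^x\big[e^{-c(\sigma-\sigma_j)}1_H\,\big|\,\mathcal H_{\sigma_j}\big].$$

Since $H\in\bigvee_j\mathcal H_{\sigma_j}$, the right side tends to $\theta1_H$ as $j\to\infty$, by (T3).

*Step 2: a Feynman–Kac bound for $p$.* For $r\ge j$,

$$Y_0^{r,n}=\Pi^x\Big[Y^{r,n}_{\sigma_j}\exp\Big(-\int_0^{\sigma_j}\varphi(\xi_s,Y^{r,n}_s)ds\Big)\Big].\tag{3.7}$$

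On $[0,\sigma_j)$ we have $Y^{r,n}\le Y^j\le\theta$, so the exponential lies between $e^{-cT}$ and $e^{\|\beta\|T}$. By monotone convergence, $\Pi^x[Y^r_{\sigma_j}]\le e^{cT}\mathcal U_{r+T}\infty(x)$. This is finite for large $r$, because $p(x)<\infty$.

We may therefore let $n\to\infty$ and then $r\to\infty$ in (3.7), by dominated convergence. Writing $e_s:=\exp(-\int_0^s\varphi(\xi_u,p(\xi_u))du)$, we get

$$p(x)=\Pi^x[p(\xi_{\sigma_j})e_{\sigma_j}]\le\Pi^x[p(\xi_T)e_T]+e^{\|\beta\|T}\Pi^x[p^*;\sigma_j<T].$$

As $j\to\infty$, the last expectation tends to $\Pi^x[p^*;H]$, which is at most $\Pi^x[p^*;p^*\ge\theta]$ by Step 1. Letting $\theta\to\infty$ gives $p(x)\le\Pi^x[p(\xi_T)e_T]$.

*Step 3: conclusion.* Apply (3.6) with $f=p\wedge n$. Since $\mathcal U_{T-s}f\le p$ and $\varphi$ is nondecreasing in $z$,

$$\mathcal U_Tp(x)\ge\Pi^x[(p\wedge n)(\xi_T)e_T].$$

Letting $n\to\infty$ gives $\mathcal U_Tp(x)\ge p(x)$. The reverse inequality always holds.

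Under (1.14) this applies to $\mu$-almost every $x$. Also $E\langle\mathcal X_t,p\rangle\le e^{\|\beta\|t}\langle\mu,P_tp\rangle<\infty$. Thus condition (iii) of Theorem 3 reduces to $\langle\mu,\mathcal U_r\infty\rangle<\infty$ for some $r$.

If (1.14) holds for all Dirac measures, then $p$ is a finite solution everywhere, so $p=q$. By Theorem 2, the sets $I_t\subset S_t$ then have the same law and are finite on each $\{p\le n\}$. They therefore coincide a.s. □

**3.5. Survival without an immortal line.**

PROOF OF EXAMPLE 6. Let $E$ consist of the interval $[0,2]$ and isolated points $y_1,y_2,\dots$ that converge to the point $1$. On the interval, $\xi$ moves to the right at unit speed and stops at $2$. While in $[1-\frac1n,1-\frac1{n+1})$, it jumps to $y_n$ at rate one. From $y_n$ it jumps to $1$ at rate $n$.

This process is Feller. To see this, let $f$ be continuous, and let $y(z)$ be the jump target from $z<1$. For $x\le1$,

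$$P_tf(x)=e^{-(t\wedge(1-x))}f((x+t)\wedge2)+\int_x^{(x+t)\wedge1}e^{-(z-x)}P_{t-z+x}f(y(z))\,dz.$$

This is jointly continuous in $(t,x)$ by dominated convergence. On $[1,2]$ we have $P_tf(x)=f((x+t)\wedge2)$. Finally, $P_tf(y_n)\to P_tf(1)$ uniformly in $t$.

Put $d_n:=\Pi^0[\xi_1=y_n]>0$, and define a continuous function $\alpha\le1$ by

$$\alpha(x):=|x-1|\quad(x\in[0,2]),\qquad\alpha(y_n):=d_n^2e^{-n^2}.$$

*The function $p$ is finite and $\mathcal U_1p=0$.* On $[1,2]$ we have $\mathcal U_r\infty\le1/(r-1)$ for $r>1$. If the process starts at $y_n$, the mass remaining there is a Feller diffusion with activity $\alpha(y_n)>0$ and growth parameter $-n$, which dies out a.s. Hence every initial measure carried by $[1,2]$ and finitely many of the $y_n$ leads to extinction a.s. In particular, $p=0$ outside $[0,1)$. Since $\xi_1\notin[0,1)$ for every starting point, $\mathcal U_1p\le P_1p=0$.

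Now start in $\delta_x$ with $x<1$, and fix $0<t<1-x$. Up to time $t$, the mass on $[0,1)$ is a time-inhomogeneous Feller diffusion whose activity is bounded away from zero. It therefore vanishes at time $t$ with positive probability. On that event $\mathcal X_t$ is carried by $[1,2]$ and finitely many of the $y_n$, so the process dies out. Thus $p(x)<\infty$.

*The bound $p(0)\ge1/16$.* Let $\varepsilon:=1/8$ and $f:=(\varepsilon/d_n)1_{\{y_n\}}$. Counting only the mass that stays at $y_n$, we have

$$\mathcal U_n\infty(y_n)\ge\frac{n}{\alpha(y_n)(e^{n^2}-1)}\ge d_n^{-2},$$

so $\mathcal U_n\infty\ge f$. By (1.12) and $\mathcal U_sf\le P_sf$,

$$\mathcal U_{n+1}\infty(0)\ge\mathcal U_1f(0)\ge\varepsilon-\int_0^1\Pi^0\big[\alpha(\xi_s)(P_{1-s}f(\xi_s))^2\big]ds.$$

Only the positions $\xi_s=s$ and $\xi_s=y_n$ contribute to the expectation. The first has probability $e^{-s}$, and $e^{-s}P_{1-s}f(s)\le P_1f(0)=\varepsilon$. It therefore contributes at most $e\varepsilon^2$. The second contributes at most $\alpha(y_n)\varepsilon^2/d_n^2\le\varepsilon^2$. Hence

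$$\mathcal U_{n+1}\infty(0)\ge\varepsilon-4\varepsilon^2=1/16\qquad\forall n,$$

and $p(0)\ge1/16$. □
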